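\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bt}{\mathbf t}
\newcommand{\half}{\frac12}
\newcommand{\tot}{\mathrm{total}}
\newcommand{\JT}{J^{\mathsf T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[KP integrability via finite determinants]
{KP integrability of the total partition function\\ of local toric Calabi--Yau threefolds\\ via finite determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

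\begin{abstract}
Wang, Yang and Zhou proved that the open string partition function of a local toric Calabi--Yau threefold becomes a KP tau-function when it is summed over the fermion number flux through the loop, as predicted by Aganagic, Dijkgraaf, Klemm, Mari\~no and Vafa. We give a proof by linear algebra of finite matrices, with no Fock space and no Wick theorem. After truncation, the sum over fluxes is the expansion of a determinant in principal minors. A triangular change of basis then exhibits the Schur coefficients as maximal minors of a single matrix, so they satisfy the Pl\"ucker relations.
\end{abstract}

\maketitle

\section{Introduction}

Since the Witten--Kontsevich theorem \cite{wit,kon}, many generating series in Gromov--Witten theory have been identified with tau-functions of integrable hierarchies. For a smooth toric Calabi--Yau threefold the question is combinatorial, because the open invariants are computed by gluing topological vertices along the toric diagram \cite{akmv,lllz,moop}. If the diagram has a loop, the resulting series is in general not a tau-function. Aganagic, Dijkgraaf, Klemm, Mari\~no and Vafa \cite[\S 4.7]{adkmv} predicted that one obtains a tau-function by adding sectors of nonzero fermion number flux, in which the K\"ahler parameters are shifted.

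Deng and Zhou \cite{dz} showed that fermionic gluing preserves Bogoliubov transforms. This reduced the integrability of the glued state to the ADKMV Conjecture on a single vertex, which was later proved by Wang, Yang and Zhou \cite{wyz1}. In \cite{wyz2} the same three authors settled both the integrability and the form of the shift for one-loop diagrams with one outer brane. Guo and Zhang \cite{gz} have since used their result in a comparison with non-perturbative topological recursion, whose KP integrability is established in \cite{abdks}.

The purpose of this paper is to give an elementary proof of the main theorem of \cite{wyz2}. Let $X$ be a formal toric Calabi--Yau threefold whose diagram is an $M$-gon with one external leg at each vertex. The $i$-th edge carries a K\"ahler parameter $Q_i$ and a framing factor $\gamma_i$. Let $Z(\bt;Q_i,\gamma_i)$ be the open string partition function with one outer brane, recalled in \S\ref{sec-open}. Put $\gamma=\gamma_1+\cdots+\gamma_M$ and $L_0=\sum_k kt_k\,\partial/\partial t_k$. Following \cite{wyz2}, the contribution of flux $N\in\bZ$ is
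\begin{equation}\label{eq-ZN}
Z^{(N)}(\bt;Q_i,\gamma_i)
=(Q_1\cdots Q_M)^{\frac{N^2}{2}}\,(-1)^{\frac{\gamma N^2}{2}}\,
q^{(\gamma+2M)\frac{N(4N^2-1)}{24}}\,
q^{-NL_0}Z\big(\bt;q^{(\gamma_i+2)N}Q_i,\gamma_i\big).
\end{equation}
(This series is also described in \cite{wyz2} as a trace; see Remark \ref{rem-trace}.)

\begin{Theorem}[Wang--Yang--Zhou]\label{thm-main}
For all $M\geq1$ and all $\gamma_1,\dots,\gamma_M\in\bC$, the total partition function
\[
Z^{\tot}(\bt;Q_i,\gamma_i;\Xi)=\sum_{N\in\bZ}Z^{(N)}(\bt;Q_i,\gamma_i)\,\Xi^{-N}
\]
is a tau-function of the KP hierarchy. Its value at $\bt=0$ is invertible, and $Z^{(0)}=Z$.
\end{Theorem}

\begin{Corollary}\label{cor-main}
Let $\Sigma$ be a smooth toric Fano surface. The generating series of open Gromov--Witten invariants of $K_\Sigma$ with one outer brane is the coefficient of $\Xi^0$ in a KP tau-function.
\end{Corollary}

We now compare the methods. The proof in \cite{wyz2} starts from the representation, obtained in \cite{wyz1}, of the vertex by an infinite product of modified vertex operators. It writes $Z^{\tot}$ as a trace on the fermionic Fock space, converts the modified operators into fermionic fields, and proves a generalized Wick theorem at finite temperature by induction from the bilinear relation.

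Our proof starts from the usual skew Schur formula for the vertex and has two steps. First, we truncate the sums over the flux and the edge partitions. By the Jacobi--Trudi and Cauchy--Binet formulas, the coefficient of $s_\lambda(\bt)$ is then $s_\lambda(q^\rho)$ times a finite determinant, up to a monomial. Second, we observe that this determinant depends on $\lambda$ only through the polynomial $P$ with roots $q^{\lambda_i-i+1/2}$, while $s_\lambda(q^\rho)$ is essentially the Vandermonde determinant of these roots. The two determinants come from the diagonal blocks of one matrix, written in the basis $1,z,\dots,z^{n-1},P,zP,\dots$, where $n=\deg P$. In the monomial basis, $\lambda$ merely selects rows of a fixed matrix, and the Pl\"ucker relations follow.

The tools are classical. Skew Schur functions are treated as Toeplitz minors in \cite{bd,gt}. The idea that summing over a shift makes a cyclic product of such minors determinantal comes from Borodin's shift-mixed periodic Schur process \cite{bor}. Our diagonal edge matrices are a finite form of the fermionic propagator of \cite{adkmv}. The identities in Lemma \ref{lem-spec} are standard, and Lemma \ref{lem-det} is a relative of Christoffel's formula \cite[Theorem 2.5]{sz}. Our contribution is the observation that these suffice for Theorem \ref{thm-main}. We do not revisit the explicit formulas of \cite{wyz2} for the $(-2,\dots,-2)$-model.

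The paper is arranged as follows. In \S\ref{sec-pre} we fix conventions and state the Pl\"ucker relations, and in \S\ref{sec-TV} we recall the vertex and the gluing formula. The two steps of the proof occupy \S\ref{sec-total} and \S\ref{sec-KP}. In \S\ref{sec-eg} we illustrate the formulas for local $\bP^2$.

\section{Preliminaries}\label{sec-pre}

This section collects the standard facts that we use. Let $q=e^\hbar$, and let $\bK$ be the field of meromorphic functions of $\hbar$. For $a\in\bC$ we set $q^a=e^{a\hbar}$ and $(-1)^a=e^{\pi\sqrt{-1}a}$. Our series have coefficients in the domain
\[
\cR=\bK[\Xi^{\pm1}][[Q_1^{1/2},\dots,Q_M^{1/2}]],
\]
with its $Q$-adic topology. Matrices have entries in the fraction field of $\cR$.

\subsection{Schur functions and minors}

Let $\cP$ be the set of partitions. We write $|\mu|$, $l(\mu)$ and $\mu^t$ for the size, length and transpose of $\mu$, and put $\kappa_\mu=\sum_i\mu_i(\mu_i-2i+1)=-\kappa_{\mu^t}$. Let $h_k$ be the complete symmetric functions, with $h_k=0$ for $k<0$. The Jacobi--Trudi formula \cite[\S I.5]{mac} is
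\begin{equation}\label{eq-JT}
s_{\mu/\eta}=\det(h_{\mu_i-\eta_j-i+j})_{1\leq i,j\leq r},\qquad r\geq l(\mu),\,l(\eta),
\end{equation}
and this vanishes unless $\eta\subset\mu$. The KP times are $t_k=p_k/k$, where $p_k$ are the power sums.

Write $A[S,T]$ for the minor of a square matrix $A$ with row set $S$ and column set $T$. The Cauchy--Binet formula and the expansion in principal minors read
\begin{equation}\label{eq-minors}
(AB)[S,T]=\sum_{|E|=|S|}A[S,E]\,B[E,T],\qquad
\det(1+uA)=\sum_S u^{|S|}A[S,S].
\end{equation}

\subsection{Tau-functions and Pl\"ucker relations}

Given $(c_\lambda)_{\lambda\in\cP}$ and $n\geq1$, let $c$ be the alternating function on $\bZ_{\geq0}^n$ with $c(\lambda_1+n-1,\lambda_2+n-2,\dots,\lambda_n)=c_\lambda$ for $l(\lambda)\leq n$. By Sato's theory \cite{sa,mjd}, a nonzero series $\sum_\lambda c_\lambda s_\lambda(\bt)$ is a KP tau-function if and only if
\begin{equation}\label{eq-Pl}
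\sum_{j=0}^n(-1)^j\,c(k_1,\dots,k_{n-1},l_j)\,c(l_0,\dots,\widehat{l_j},\dots,l_n)=0
\end{equation}
for all $n\geq 1$ and all $k_i,l_j\geq0$.

For fixed $n$, these are the classical Pl\"ucker relations among the maximal minors of a matrix with $n$ columns. They therefore hold for every function of the form
\begin{equation}\label{eq-rows}
c(k_1,\dots,k_n)=\mathrm{const}\cdot\det(v_{k_1},\dots,v_{k_n},\phi_1,\dots,\phi_m),
\end{equation}
where $v_k$ and $\phi_j$ are row vectors of length $n+m$. Indeed, either the $\phi_j$ are dependent and $c=0$, or $c$ is proportional to the determinant of the $v_{k_i}$ in the $n$-dimensional quotient by the $\phi_j$.

\section{Open String Amplitudes of Local Toric Calabi--Yau Threefolds}\label{sec-TV}

Here we recall the definition of $Z$, and record how the vertex depends on the partition carried by the brane.

\subsection{The topological vertex}

The specialization of symmetric functions at $q^{\lambda+\rho}=(q^{\lambda_i-i+1/2})_{i\geq1}$ is given by
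\[
H_\lambda(z)=\sum_{k\geq0}h_k(q^{\lambda+\rho})z^k=\prod_{i\geq1}\big(1-q^{\lambda_i-i+\half}z\big)^{-1}.
\]
The coefficients converge for $|q|>1$ to rational functions of $q^{1/2}$. The topological vertex is (see \cite{orv}; our conventions are those of \cite[\S 3.1]{wyz2})
\begin{equation}\label{eq-W}
W_{\mu,\lambda,\nu}=q^{\kappa_\nu/2}\,s_\lambda(q^\rho)\,U^\lambda_{\mu,\nu^t},
\qquad
U^\lambda_{\mu,\nu}=\sum_{\eta\in\cP}s_{\mu/\eta}(q^{\lambda^t+\rho})\,s_{\nu/\eta}(q^{\lambda+\rho}).
\end{equation}
In \cite{wyz2} the factor $s_\lambda(q^\rho)$ is written as $(-1)^{|\lambda|}s_{\lambda^t}(q^{-\rho})$. The two agree because $p_k(q^{-\rho})=-p_k(q^\rho)$ as rational functions.

Fix $n\geq1$. To a partition $\lambda$ with $l(\lambda)\leq n$ we attach
\begin{equation}\label{eq-kx}
k_i=\lambda_i+n-i,\qquad x_i=q^{k_i-n+\half}=q^{\lambda_i-i+\half}\qquad(1\leq i\leq n),
\end{equation}
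and
\begin{equation}\label{eq-P}
P(z)=\prod_{i=1}^n(z-x_i),\qquad P^*(z)=\prod_{i=1}^n(1-x_iz),\qquad
\Delta(x)=\det(x_i^{j-1})_{1\leq i,j\leq n}.
\end{equation}
The symbol $\doteq$ denotes equality up to a factor which is the same for all such $\lambda$.

\begin{Lemma}\label{lem-spec}
There are $\alpha,\beta\in\bK[[z]]$, depending only on $n$, such that for $l(\lambda)\leq n$,
\begin{equation}\label{eq-H}
H_\lambda(z)=\frac{\alpha(z)}{P^*(z)},\qquad q^{|\lambda|}H_{\lambda^t}(z)=\beta(z)P(z).
\end{equation}
Moreover,
\begin{equation}\label{eq-Vand}
s_\lambda(q^\rho)\doteq\Delta(x)\prod_{i=1}^n x_i^{1-n}h_{k_i}(q^\rho).
\end{equation}
\end{Lemma}

\begin{proof}
The first identity is clear from the definition. Telescoping along rows gives
\[
\frac{H_\lambda(z)}{H_\emptyset(z)}=\prod_{(i,j)\in\lambda}\frac{1-q^{j-i-\half}z}{1-q^{j-i+\half}z}.
\]
Applying this to $\lambda^t$ and telescoping along the rows of $\lambda$, we get the second identity:
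\[
\frac{H_{\lambda^t}(z)}{H_\emptyset(z)}
=\prod_{(i,j)\in\lambda}\frac{1-q^{i-j-\half}z}{1-q^{i-j+\half}z}
=\prod_{i=1}^n\frac{1-z/x_i}{1-q^{i-\half}z}
=q^{-|\lambda|}\prod_{i=1}^n\frac{z-x_i}{z-q^{\half-i}}.
\]

Now write $h_k=h_k(q^\rho)$. From $H_\emptyset(z/q)=(1-q^{-1/2}z)H_\emptyset(z)$ we get $h_{k-1}=q^{1/2}(1-q^{-k})h_k$ for every $k\in\bZ$. Hence $h_{k_i-r}=h_{k_i}\pi_r(x_i^{-1})$, where $\pi_r$ is a polynomial of degree $r$ depending only on $r$ and $n$. By \eqref{eq-JT} and column operations,
\[
s_\lambda(q^\rho)=\det\big(h_{k_i}\pi_{n-j}(x_i^{-1})\big)\doteq\det\big(h_{k_i}x_i^{j-n}\big),
\]
which is \eqref{eq-Vand}.
\end{proof}

\subsection{Gluing along the polygon}\label{sec-open}

Put $y_i=(-1)^{\gamma_i}Q_i$, with the convention $y_i^a=(-1)^{\gamma_ia}Q_i^a$. The open string partition function is $Z=\sum_\lambda Z_\lambda s_\lambda(\bt)$, where the gluing rule \cite{akmv} gives
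\begin{equation}\label{eq-Z}
Z_\lambda=\sum_{\mu^1,\dots,\mu^M\in\cP}
W_{(\mu^M)^t,\lambda,\mu^1}W_{(\mu^1)^t,\emptyset,\mu^2}\cdots W_{(\mu^{M-1})^t,\emptyset,\mu^M}
\prod_{i=1}^M y_i^{|\mu^i|}q^{(\gamma_i+1)\kappa_{\mu^i}/2}.
\end{equation}

\section{Total Partition Function as a Limit of Determinants}\label{sec-total}

In this section we truncate the Schur coefficients of $Z^{\tot}$ and evaluate the truncated sums.

\subsection{Truncation of the sum over fluxes}

Insert \eqref{eq-W} and \eqref{eq-Z} into \eqref{eq-ZN}, and put $\nu^i=(\mu^i)^t$. Since $L_0s_\lambda=|\lambda|s_\lambda$, the coefficient of $s_\lambda(\bt)$ in $Z^{\tot}$ is
\begin{equation}\label{eq-Ztot}
Z^{\tot}_\lambda=s_\lambda(q^\rho)\sum_{N\in\bZ}(\Xi q^{|\lambda|})^{-N}\sum_{\nu^1,\dots,\nu^M\in\cP}
U^\lambda_{\nu^M,\nu^1}U^\emptyset_{\nu^1,\nu^2}\cdots U^\emptyset_{\nu^{M-1},\nu^M}\prod_{i=1}^M w_i(\nu^i,N),
\end{equation}
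where
\[
w_i(\nu,N)=y_i^{|\nu|+\frac{N^2}{2}}\;q^{-\frac{\gamma_i+2}{2}\left(\kappa_\nu-2N|\nu|-\frac{N(4N^2-1)}{12}\right)}.
\]

Fix $d\geq1$. For $|N|\leq d$, let $\cP_{d,N}$ be the set of partitions with at most $d-N$ rows and at most $d+N$ columns. Let $Z_{\lambda,d}$ be the part of \eqref{eq-Ztot} in which $|N|\leq d$ and all $\nu^i\in\cP_{d,N}$. Only finitely many terms of \eqref{eq-Ztot} have a given total degree in the $Q_i$, and each term is kept once $d$ is large. Thus $Z^{\tot}_\lambda\in\cR$, and
\begin{equation}\label{eq-lim}
Z^{\tot}_\lambda=\lim_{d\to\infty}Z_{\lambda,d}.
\end{equation}

We use $2d\times2d$ matrices indexed by $I=\{-d+\half,-d+\frac32,\dots,d-\half\}$. Let $J=(\delta_{a,b+1})_{a,b}$ be the nilpotent shift matrix. For a power series $f=\sum_kf_kz^k$ we have $f(J)=(f_{a-b})_{a,b}$, and $f(\JT)$ is its transpose. To the vertices and the edges we assign the matrices
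\[
G_\lambda=H_{\lambda^t}(J)\,H_\lambda(\JT),\qquad
D_i=\diag\big(y_i^{a}\,q^{-(\gamma_i+2)a^2/2}\big)_{a\in I}.
\]
Let $I_-$ be the set of negative elements of $I$, and put
\[
B=D_1G_\emptyset D_2\cdots G_\emptyset D_M,\qquad \delta=\prod_{i=1}^M D_i[I_-,I_-].
\]
Neither $B$ nor $\delta$ depends on $\lambda$.

\begin{Theorem}\label{thm-det}
For every partition $\lambda$,
\begin{equation}\label{eq-det}
Z_{\lambda,d}=\delta^{-1}(\Xi q^{|\lambda|})^{-d}\,s_\lambda(q^\rho)\,\det\big(1+\Xi q^{|\lambda|}G_\lambda B\big).
\end{equation}
\end{Theorem}

\subsection{Proof of Theorem \ref{thm-det}}

The subsets of $I$ with $d-N$ elements correspond bijectively to the partitions $\nu\in\cP_{d,N}$ by
\[
S_{\nu,N}=\{\nu_j-j+\tfrac12-N:\ 1\leq j\leq d-N\}.
\]
By \eqref{eq-JT} we have $H_\lambda(J)[S_{\nu,N},S_{\eta,N}]=s_{\nu/\eta}(q^{\lambda+\rho})$. Every $\eta\subset\nu$ lies in $\cP_{d,N}$, so the Cauchy--Binet formula gives
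\begin{equation}\label{eq-G}
G_\lambda[S_{\mu,N},S_{\nu,N}]=U^\lambda_{\mu,\nu}.
\end{equation}
Next,
\begin{equation}\label{eq-sums}
\sum_{a\in S_{\nu,N}}a-\sum_{a\in I_-}a=|\nu|+\frac{N^2}{2},\qquad
\sum_{a\in S_{\nu,N}}a^2-\sum_{a\in I_-}a^2=\kappa_\nu-2N|\nu|-\frac{N(4N^2-1)}{12}.
\end{equation}
For $\nu=\emptyset$ these are the formulas for the sum of $\half,\frac32,\dots,|N|-\half$ and for the sum of their squares. The part $\nu_j$ then adds $\nu_j$ to the first sum and $\nu_j(\nu_j-2j+1-2N)$ to the second. Therefore
\begin{equation}\label{eq-D}
D_i[S_{\nu,N},S_{\nu,N}]=D_i[I_-,I_-]\;w_i(\nu,N).
\end{equation}
By \eqref{eq-G}, \eqref{eq-D} and Cauchy--Binet, the inner sum of \eqref{eq-Ztot}, restricted to $\cP_{d,N}$, equals
\[
\delta^{-1}\sum_{|S|=d-N}(G_\lambda B)[S,S].
\]
Multiply by $(\Xi q^{|\lambda|})^{-N}=(\Xi q^{|\lambda|})^{|S|-d}$ and sum over $|N|\leq d$. The second formula in \eqref{eq-minors} gives \eqref{eq-det}. \qed

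\section{KP Integrability}\label{sec-KP}

In this section we merge the determinant in \eqref{eq-det} with the Vandermonde determinant in \eqref{eq-Vand}, and deduce the main theorem.

\subsection{A determinantal identity}

\begin{Lemma}\label{lem-det}
Let $x_1,\dots,x_n$ be arbitrary, with $P$, $P^*$, $\Delta$ as in \eqref{eq-P}. Let $A$ be any $m\times m$ matrix, and $J$ the shift matrix of that size. Define matrices with $n+m$ columns by
\[
V=(x_i^{j-1})_{1\leq i\leq n,\ 1\leq j\leq n+m},\qquad
\Phi=(\,0_{m\times n}\mid 1_m\,)+(\,A\mid 0_{m\times n}\,).
\]
Then
\[
\Delta(x)\,\det\big(P^*(\JT)+A\,P(J)\big)=\det\begin{pmatrix}V\\ \Phi\end{pmatrix}.
\]
\end{Lemma}

\begin{proof}
Identify a polynomial $f=\sum_kf_kz^k$ of degree less than $n+m$ with its column of coefficients. Then
\[
Vf=\big(f(x_i)\big)_{1\leq i\leq n},\qquad \Phi f=(f_{n+a})_{0\leq a<m}+A\,(f_a)_{0\leq a<m}.
\]
Take $f=z^bP$ with $0\leq b<m$. Then $Vf=0$, while $f_{n+a}=P^*_{b-a}$ and $f_a=P_{a-b}$. So $\Phi f$ is column $b$ of $P^*(\JT)+AP(J)$. Multiplying on the right by the unitriangular matrix with columns $1,z,\dots,z^{n-1},P,zP,\dots,z^{m-1}P$ therefore turns
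\[
\begin{pmatrix}V\\ \Phi\end{pmatrix}\quad\text{into}\quad
\begin{pmatrix}(x_i^{j-1})_{1\leq i,j\leq n}&0\\ \ast&P^*(\JT)+AP(J)\end{pmatrix}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{thm-main} and Corollary \ref{cor-main}}

Fix $n$ and $d$, and let $l(\lambda)\leq n$. By \eqref{eq-H},
\[
q^{|\lambda|}G_\lambda=\beta(J)\,P(J)\,P^*(\JT)^{-1}\alpha(\JT).
\]
Put $A=\Xi\,\alpha(\JT)B\beta(J)$, which does not depend on $\lambda$. Since $\det(1+XY)=\det(1+YX)$ and $P^*(\JT)$ is unitriangular,
\[
\det\big(1+\Xi q^{|\lambda|}G_\lambda B\big)
=\det\big(1+A\,P(J)P^*(\JT)^{-1}\big)
=\det\big(P^*(\JT)+A\,P(J)\big).
\]
Substitute this, \eqref{eq-Vand} and $q^{|\lambda|}\doteq x_1\cdots x_n$ into \eqref{eq-det}. Lemma \ref{lem-det} with $m=2d$ gives
\begin{equation}\label{eq-final}
Z_{\lambda,d}\doteq\prod_{i=1}^n x_i^{1-n-d}h_{k_i}(q^\rho)\cdot\det\begin{pmatrix}V\\ \Phi\end{pmatrix}
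=\det(v_{k_1},\dots,v_{k_n},\phi_1,\dots,\phi_{2d}).
\end{equation}
Here the $\phi_j$ are the rows of $\Phi$, and by \eqref{eq-kx},
\[
v_k=h_k(q^\rho)\,\big(q^{(k-n+\half)(j-n-d)}\big)_{1\leq j\leq n+2d},\qquad k\geq0.
\]
None of the vectors $v_k$, $\phi_j$ depends on $\lambda$. So \eqref{eq-final} has the form \eqref{eq-rows}, and the $Z_{\lambda,d}$ satisfy the Pl\"ucker relations \eqref{eq-Pl}.

Each relation is a polynomial identity in finitely many coefficients, so by \eqref{eq-lim} it also holds for the $Z^{\tot}_\lambda$. By \eqref{eq-Ztot}, $Z^{\tot}_\emptyset$ is $1$ plus terms of positive degree in the $Q_i$, and hence is invertible. As $n$ was arbitrary, $Z^{\tot}$ is a KP tau-function. The equality $Z^{(0)}=Z$ is the case $N=0$ of \eqref{eq-ZN}. This proves Theorem \ref{thm-main}.

For $K_\Sigma$, the generating series is given by \eqref{eq-Z}, where $\gamma_i$ is the self-intersection number of the $i$-th invariant curve and $Q_i$ is its Novikov monomial \cite{akmv,lllz,moop}. These curves have positive anticanonical degree, so the substitution is well defined on $\cR$ and preserves \eqref{eq-Pl}. Corollary \ref{cor-main} follows. \qed

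\begin{Remark}
Since $Z^{\tot}_\emptyset$ is invertible, the tau-function lies in the big cell of the Sato Grassmannian. There the Pl\"ucker relations are equivalent to the Giambelli formula (see e.g.\ \cite{eh}). We thus recover the expansion of \cite[Theorem 5.3]{wyz2}, with affine coordinates $a_{n,m}=(-1)^nZ^{\tot}_{(m|n)}/Z^{\tot}_\emptyset$ in Frobenius notation.
\end{Remark}

\begin{Remark}\label{rem-trace}
The following translation is not used above. In the notation of \cite[\S 4.1]{wyz2}, the coefficient of $s_\lambda(\bt)$ in the sector of flux $N$ is presented as the trace
\[
\sum_{\nu\in\cP}\langle\nu|R^N\,\Xi^C\,\Psi_\lambda E_1\Psi_\emptyset E_2\cdots\Psi_\emptyset E_M\,R^{-N}|\nu\rangle,
\qquad E_i=q^{-(\gamma_i+2)K/2}\,y_i^L.
\]
By their definitions, $C$ acts on $R^{-N}|\nu\rangle$ by $-N$, and $L$ and $K$ act by the two differences in \eqref{eq-sums}. So $E_i$ acts by $w_i(\nu,N)$. The operator $\Psi_\lambda$ represents the vertex \cite{wyz1}, in the sense that $\langle\mu|\Psi_\lambda|\nu\rangle=s_\lambda(q^\rho)U^\lambda_{\mu,\nu}$. For $\lambda=(m_1,\dots,m_r|n_1,\dots,n_r)$, its only factors not commuting with $R$ are $q^{(m_j+1/2)C}$ and $q^{(n_j+1/2)C}$, whence $R^N\Psi_\lambda R^{-N}=q^{-N|\lambda|}\Psi_\lambda$. Written in the basis $R^{-N}|\nu\rangle$, the trace is therefore the $N$-th summand of \eqref{eq-Ztot}, term by term.
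\end{Remark}

\section{Example: Local $\bP^2$ with $2\times2$ Matrices}\label{sec-eg}

As a check on conventions, we evaluate \eqref{eq-det} for $d=1$, $M=3$, $\gamma_i=1$ and $Q_i=Q$. Put $y=-Q$, $Y=\diag(1,y)$ and $u_\lambda=h_1(q^{\lambda+\rho})$. Then
\[
G_\lambda=\begin{pmatrix}1&u_\lambda\\ u_{\lambda^t}&1+u_\lambda u_{\lambda^t}\end{pmatrix},\qquad
D_i=q^{-3/8}y^{-1/2}\,Y,\qquad \delta=q^{-9/8}y^{-3/2},
\]
and so
\[
Z_{\lambda,1}=s_\lambda(q^\rho)\Big(y^{3/2}q^{\frac98-|\lambda|}\,\Xi^{-1}
+\tr(G_\lambda YG_\emptyset YG_\emptyset Y)+y^{3/2}q^{|\lambda|-\frac98}\,\Xi\Big).
\]
The outer terms are the leading terms of $Z^{(\pm1)}$ in \eqref{eq-ZN}. The trace equals
\[
1-Qu_\emptyset(u_\lambda+u_{\lambda^t}+u_\emptyset)+O(Q^2).
\]
With $[1]=q^{1/2}-q^{-1/2}$ we have $u_\emptyset=[1]^{-1}$ and $u_{(1)}=[1]^{-1}+[1]$. Hence
\[
Z_{(1)}=[1]^{-1}-Q\big(2[1]^{-1}+3[1]^{-3}\big)+O(Q^2),
\]
in agreement with \cite[Example 7.2]{wyz2}.

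\end{document}
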